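\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Zhat}{\widehat Z}\newcommand{\sym}{\mathfrak s}
\newcommand{\cG}{\mathcal G}\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\covol}{covol}

\begin{document}
\title{Recovering Splice Diagrams from $\Zhat$}
\author{Claude}
\date{Autonomous unpublished manuscript}
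\keywords{3-manifold topology; quantum invariant; splice diagram; false theta series}

\begin{abstract}
Gukov, Katzarkov and Svoboda proved that the normalized sum $Z_0$ of the $\operatorname{SU}(2)$ invariants $\Zhat_\sigma$ of a negative definite plumbed rational homology sphere is a function of its splice diagram. We prove the converse under an explicit asymmetry condition, which holds for almost all framings of every plumbing tree with a node. We also prove it, with no genericity assumption, among manifolds whose nodes have sufficiently negative framings. For arbitrary diagrams, the normalized series determines the numbers of nodes and leaves, and determines the diagram up to finitely many choices. The main tool is an invariant of false theta series of any rank, given by a sum over Gram--Schmidt frames.
\end{abstract}
\maketitle

\section{Introduction}

Links of normal surface singularities form a large class of 3-manifolds whose quantum invariants have explicit formulas. It is much less clear how to go back from these invariants to the topology. We study this problem for the $\operatorname{SU}(2)$ series $\Zhat_\sigma(Y;q)$ of Gukov--Pei--Putrov--Vafa \cite{GPPV}, using only their sum $Z_0(Y;q)=\sum_\sigma\Zhat_\sigma(Y;q)$ over all spin$^c$ structures.

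Throughout, $Y$ is a rational homology sphere plumbed along a negative definite tree, $H=H_1(Y,\Z)$, and $\lambda(Y)$ is the Casson--Walker invariant, normalized as in \cite{GKS}. The main theorem of Gukov, Katzarkov and Svoboda \cite[Theorem~1.1]{GKS} says that the \emph{normalized series}
\begin{equation}\label{eq:normalized}
q^{-6\lambda(Y)}Z_0\bigl(Y;q^{|H|}\bigr)
\end{equation}
is determined by the splice diagram of $Y$. Our goal is to turn this implication into an equivalence.

The closest earlier result in this direction is due to Bar-Natan and Lawrence \cite[Theorem~7]{BL}, who showed that the LMO invariant separates Seifert integral homology spheres. Massuyeau and Moussard \cite{MM} raised the same question for graph manifolds. For $\Zhat_\sigma$ itself, the experiments of \cite{RHR} suggest that the coefficients distinguish graphs with one node from graphs with two. The results below allow any number of nodes and any finite $H$.

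\subsection{Main results}

Let $\Delta$ be the splice diagram of the minimal plumbing tree of $Y$ (see Section~\ref{sec:plumbed}). Let $n$ and $k$ be its numbers of nodes and leaves; for $S^3$ and lens spaces, $n=0$ and $k=2$. Primes refer to a second manifold $Y'$. We write $Z\approx Z'$ if $Z'(q)=q^aZ(q^b)$ for some rational $a$ and $b>0$. Thus \cite{GKS} shows that $\Delta\cong\Delta'$ implies $Z_0(Y)\approx Z_0(Y')$. Our first result needs no further hypothesis.

\begin{Theorem}\label{thm:count}
If $Z_0(Y)\approx Z_0(Y')$, then $n=n'$ and $k=k'$. Only finitely many splice diagrams have a given normalized series \eqref{eq:normalized}.
\end{Theorem}

For nodes $v,w$, let $\ell_{vw}$ be the product of the weights of $\Delta$ adjacent to, but not on, the path from $v$ to $w$. These numbers form the Gram matrix of a lattice $\Lambda$ in a Euclidean space $V$ of dimension $n$. Put
\[
B=2^{k+n}\,n!.
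\]

\begin{Definition}
A splice diagram with $n\ge1$ is \emph{asymmetric} if $\pm1$ are the only isometries $g$ of $V$ with $[\Lambda:\Lambda\cap g\Lambda]\le B^4$.
\end{Definition}

This condition can be checked in finitely many steps, and it is automatic when $n=1$.

\begin{Theorem}\label{thm:main}
Suppose that $\Delta$ is asymmetric, and let $Y'$ be arbitrary. Then $Z_0(Y)\approx Z_0(Y')$ if and only if $\Delta\cong\Delta'$.
\end{Theorem}

\begin{Proposition}\label{prop:many}
Fix a tree with at least one node.
\begin{enumerate}
\item Among its framings by integers in $[-X,-1]$, the proportion that are negative definite with asymmetric splice diagram tends to $1$ as $X\to\infty$.
\item Every choice of leaf weights $\ge2$, pairwise coprime at each node, occurs for infinitely many integral homology spheres with asymmetric splice diagram of this shape.
\end{enumerate}
\end{Proposition}

The next theorem allows symmetries, but restricts both manifolds.

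\begin{Theorem}\label{thm:large}
For every $k$ there is $\epsilon\in(0,1)$ with the following property. Suppose that both $\Delta$ and $\Delta'$ have at most $k$ leaves and satisfy
\begin{equation}\label{eq:weak}
\ell_{vw}\le\epsilon\,\ell_{vv}\qquad\text{for all nodes }v\ne w.
\end{equation}
Then $Z_0(Y)\approx Z_0(Y')$ if and only if $\Delta\cong\Delta'$. Condition \eqref{eq:weak} holds whenever every node has framing at most $-k/\epsilon$.
\end{Theorem}

In these cases we obtain the exact topological content of $Z_0$.

\begin{Corollary}\label{cor:triple}
Under the hypotheses of Theorem~\ref{thm:main} or Theorem~\ref{thm:large}, we have $Z_0(Y)=Z_0(Y')$ if and only if $\Delta\cong\Delta'$, $|H|=|H'|$ and $\lambda(Y)=\lambda(Y')$. If $Y$ is an integral homology sphere, this happens only for $Y'\cong Y$.
\end{Corollary}

We do not prove the converse for all diagrams, and we know no counterexample; see Question~\ref{q}. In Section~\ref{sec:covers} we also show that the homeomorphism type of the universal abelian cover does not determine \eqref{eq:normalized}.

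\subsection{False theta series and their symbols}

The series $Z_0$ is a false theta series of rank $n$, so each coefficient mixes many lattice points. We separate them by showing that the $q$-series determines a function of $n$ variables, its \emph{symbol} (Theorem~\ref{thm:symbol}). A positivity argument shows that the symbol of a splice diagram never vanishes. A covering argument for lattices then splits it into its summands.

Several ideas come from earlier work. Murakami \cite{Mur} proved modular transformation formulas for false theta series of any rank, and Lemma~\ref{lem:phase} is an asymptotic variant, which we prove in the form needed here. Similar sums over orthogonal frames occur in the iterated integrals of \cite{BKMN} and in Hadwiger's invariants of polytopes. The functional of Lemma~\ref{lem:functional} is an elementary case of \'Ecalle's alien derivative; see \cite{GMP} for resurgence in this setting.

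\section{Plumbed manifolds}\label{sec:plumbed}

\subsection{Splice diagrams and the lattice of nodes}

Let $\Gamma$ be the minimal plumbing tree of $Y$, so that vertices of degree at most two have framing at most $-2$. Let $M$ be its plumbing matrix, $m_v$ the framings and $\delta_v$ the degrees. A \emph{node} is a vertex with $\delta_v\ge3$. If there are no nodes, then $Z_0$ has exactly two terms \cite[Section~4.2]{GKS}. In this section we assume $n\ge1$.

The splice diagram $\Delta$ is obtained by suppressing the vertices of degree two. Its weight $d_{ve}$, for an edge $e$ at a node $v$, is the determinant of $-M$ on the component of $\Gamma\setminus v$ in the direction $e$. We write $j\sim v$ if the leaf $j$ is joined to $v$ in $\Delta$, and $a_j\ge2$ for the weight of that edge. Let $T\subset\Delta$ be the subtree of nodes and $n_v$ the degree of $v$ in $T$.

Put $(\ell_{vw})=-|H|M^{-1}$. By \cite[Theorem~12.2]{NW}, if $v,w$ are vertices of $\Delta$, and not the same leaf, then $\ell_{vw}$ is the product of the weights adjacent to, but not on, the path joining them. In particular, for an edge $e=vw$ of $T$,
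\begin{equation}\label{eq:ratio}
\ell_{vv}=\prod_{e'}d_{ve'},\qquad \frac{\ell_{vw}}{\ell_{vv}}=\frac1{d_{ve}}\prod_{e'\ne e}d_{we'}.
\end{equation}

Let $(\xi_v)_{v\in T}$ be the basis of $\Lambda$ with $\langle\xi_v,\xi_w\rangle=\ell_{vw}$, and let $(\xi^v)$ be the dual basis, with Gram matrix $C$. For $y\in V$ put
\[
y_v=\langle y,\xi_v\rangle,\qquad y^v=\langle y,\xi^v\rangle=\sum_wC_{vw}y_w,\qquad\text{so that}\quad y=\sum_vy^v\xi_v.
\]
The matrix $|H|C$ is the Schur complement of $-M$ on the nodes. Hence for $v\ne w$ we have $C_{vw}<0$ if $v,w$ are adjacent in $T$, and $C_{vw}=0$ otherwise. It follows that for connected $K\subset T$ the principal submatrix $C_K$ has an inverse with positive entries.

\subsection{The $q$-series}

The symmetric expansion of a rational function is the average of its Laurent expansions at $0$ and $\infty$. By definition \cite{GPPV,GKS},
\[
Z_0\bigl(q^{|H|}\bigr)=q^{-|H|(3|\Gamma|+\operatorname{Tr}M)/4}\sum_{l\in\Z^\Gamma}F_l\,q^{\sum_{v,w}\ell_{vw}l_vl_w/4},
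\]
where $\sum F_lz^l$ is the product of the symmetric expansions of $(z_v-z_v^{-1})^{2-\delta_v}$ over $v\in\Gamma$. For a node $v$ put
\[
\phi_v(z)=(z-z^{-1})^{2-\delta_v}\prod_{j\sim v}\bigl(z^{1/a_j}-z^{-1/a_j}\bigr).
\]
Let $\sum_x\mu_v(x)z^x$ be its symmetric expansion. Let $\sum_xc_v(x)z^x$ be half of its expansion at $0$ minus half of its expansion at $\infty$. For $x\in V$ set
\[
\mu(x)=\prod_v\mu_v(x^v),\qquad c(x)=\prod_vc_v(x^v),\qquad \sgn(x)=\prod_v\sgn(x^v),
\]
where $\sgn(0)=0$. The first part of the next lemma is the computation of \cite{GKS}.

\begin{Lemma}\label{lem:reduce}
The normalized series equals $q^\kappa\sum_x\mu(x)q^{|x|^2/4}$, where
\[
\kappa=\frac14\sum_{v\in T}\ell_{vv}\Bigl(\delta_v-2-\sum_{j\sim v}a_j^{-2}\Bigr)\ge\frac1{16}\sum_{v\in T}\ell_{vv}.
\]
If $n\ge2$, then $\mu_v=\sgn\cdot c_v$ for all $v$. If $n=1$, this holds outside a finite set.
\end{Lemma}

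\begin{proof}
If $F_l\ne0$, then $l$ is $0$ at vertices of degree two and $\pm1$ at leaves. Put $x^v=l_v+\sum_{j\sim v}l_j/a_j$. The path formula gives
\[
\sum_{v,w}\ell_{vw}l_vl_w=|x|^2+\sum_{v\in T}\sum_{j\sim v}\bigl(\ell_{jj}-\ell_{vv}/a_j^2\bigr).
\]
Now use $24\lambda(Y)=-|H|(3|\Gamma|+\operatorname{Tr}M)+\sum_{v\in\Gamma}(2-\delta_v)\ell_{vv}$ (see \cite[Section~3.3]{GKS}). The lower bound follows from $\delta_v-2-\delta_v/4\ge1/4$.

The expansions of $(z-z^{-1})^{2-\delta_v}$ at $0$ and $\infty$ have exponents $\ge\delta_v-2$ and $\le2-\delta_v$, respectively. The leaves shift these by a bounded amount, which for $n\ge2$ is at most $(\delta_v-1)/2\le\delta_v-2$. In that case an exponent can reach $0$ only if $\delta_v=3$ and $n_v=1$. Then $\phi_v(z^{-1})=-\phi_v(z)$, so $\mu_v(0)=0$.
\end{proof}

The binomial theorem gives
\begin{equation}\label{eq:cv}
c_v(x)=\frac{(-1)^{\delta_v}}2\sum_{\varepsilon}\Bigl(\prod_{j\sim v}\varepsilon_j\Bigr)\binom{(l_\varepsilon+\delta_v-4)/2}{\delta_v-3},\qquad l_\varepsilon=x-\sum_{j\sim v}\frac{\varepsilon_j}{a_j},
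\end{equation}
where the sum is over the signs $\varepsilon_j=\pm1$ with $l_\varepsilon\in\delta_v+2\Z$. So $c$ is supported on at most $2^k$ cosets of $2\Lambda$, and on each it is a polynomial of degree at most
\[
d=\sum_{v\in T}(\delta_v-3)=k-n-2.
\]
Since $\phi_v(z^{-1})=(-1)^{n_v}\phi_v(z)$, we have $\mu(-x)=\mu(x)$ and $c(-x)=(-1)^nc(x)$.

\section{False theta series}

\subsection{The symbol}

In this section $V$ is any $n$-dimensional Euclidean space with a basis $(\xi_v)$ whose Gram matrix is rational. We keep the notation $\Lambda$, $y_v$, $y^v$ and $\sgn$. A \emph{periodic function} is a linear combination of indicator functions of cosets $a+N\Lambda$, with $a\in\Q\Lambda$ and $N$ a positive integer. A \emph{quasi-polynomial} is a finite sum $c=\sum\chi_jP_j$ with $\chi_j$ periodic and $P_j$ polynomial. Its \emph{false theta series}, of rank $n$, is
\[
\Theta_c(q)=\sum_{x\in V}\sgn(x)\,c(x)\,q^{|x|^2/4}.
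\]
A series of rank $0$ is a constant.

Apply the Gram--Schmidt process to the $\xi_v$ in some order, obtaining orthonormal vectors $e_1,\dots,e_n$. For signs $\varepsilon_j$, we call $f=(\varepsilon_1e_1,\dots,\varepsilon_ne_n)$ a \emph{frame} and put $\sgn(f)=\prod\varepsilon_j$. There are $2^nn!$ frames, and we regard each as an isometry $\R^n\to V$. The \emph{symbol} of $c$ is the function
\[
\sym(c)=\sum_f\sgn(f)\,c\circ f\colon\ \R^n\to\C.
\]

\begin{Theorem}\label{thm:symbol}
Suppose that a finite sum $\sum_jq^{\alpha_j}\Theta_{c_j}(q)$ vanishes, where $\alpha_j\in\Q$ and the series have rank at most $n$. They may belong to different spaces. Then for every $\alpha$, the sum of $\sym(c_j)$ over the terms of rank $n$ with $\alpha_j=\alpha$ is zero.
\end{Theorem}

We need two transforms. By Poisson summation, for periodic $\chi$ the distribution $\sum_x\chi(x)e^{\pi i\langle x,y\rangle}$ is a sum of point masses. The masses form a periodic function $\hat\chi(y)$. For a polynomial $P$ put $P^\omega(y)=e^{-i\omega|y|^2}P(i\nabla/\pi)e^{i\omega|y|^2}$. For $c=\sum\chi_jP_j$ define
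\[
\hat c(y,u)=\sum\hat\chi_j(y)P_j(u),\qquad \check c(y,\omega)=\sum\hat\chi_j(y)P_j^\omega(y).
\]
These are well defined, because $c$ determines its polynomial on each coset of a small enough sublattice. The first transform is clearly injective. So is the second: if $c$ has degree $d$ and $\hat c_d$ is the part of $\hat c$ of degree $d$ in $u$, then the coefficient of $\omega^d$ in $\check c$ is $(-2/\pi)^d\hat c_d(y,y)\not\equiv0$.

Nonzero quasi-polynomials belonging to pairwise incommensurable lattices of $\R^n$ are linearly independent, since any two of the supports meet inside a hyperplane. Hence both transforms extend injectively to sums of such functions. They commute with isometries, and therefore with $\sym$.

\subsection{Stationary phase}

Put
\[
q=e^{\pi^2/(i\omega)},\qquad \tilde q=e^{4i\omega},\qquad \omega=\eta+i,\qquad \eta\to+\infty.
\]
Let $\mathcal F=\C((\omega^{-1/2}))$, and let $\cO$ be its subfield of convergent series. Note that $q^\alpha\in\cO$. Let $\mathcal M$ be the space of meromorphic functions on $\C$ whose poles are simple and real. For $h\in\mathcal M$ with Laurent series $\sum h_jt^j$ at $0$, termwise integration against $e^{i\omega t^2}$ gives
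\[
\cG[h]=\sum_{j\ge0}h_{2j}\,\Gamma(j+\tfrac12)\,(-i\omega)^{-j-1/2}\in\mathcal F.
\]
We extend $\cG$ linearly over $\C[\omega]$. For a set $S$ of indices, let $V_S$ be the space with basis $(\xi_v)_{v\in S}$, and let $\sgn_S$ be its sign function.

\begin{Lemma}\label{lem:phase}
There is an asymptotic expansion $\Theta_c(q)\sim\sum_SA_S$ to all orders in $1/\eta$. Each $A_S$ is a finite sum of products $\Psi(\tilde q)\Phi(\omega)$, with $\Psi$ a false theta series on $V_S$ and $\Phi\in\mathcal F$. If $|S|=n$, then all $\Phi$ lie in $\cO$. If $S$ omits only $w$, and $e$ is the unit normal to $V_S$ with $e_w>0$, then
\[
A_S=(-1)^{n-1}\Bigl(\frac\omega{\pi i}\Bigr)^{n/2}\sum_{p\in V_S}\sgn_S(p)\,\tilde q^{|p|^2/4}\,\cG[h_p],\qquad \Res_th_p=\frac i\pi\,\check c(p+te,\omega).
\]
Here $h_p$ is a finite sum of products of a quasi-polynomial in $p$, a power of $\omega$ and an element of $\mathcal M$.
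\end{Lemma}

\begin{proof}
By linearity, take $c(x)=P(x)\prod_v\chi_v(x^v)$ with $\chi_v$ periodic. The series $\frac12\chi_v(0)+\sum_{x>0}\chi_v(x)e^{\pi ixs}$ continues to a periodic meromorphic function $E_v(s)$ with simple rational poles. Let $E_v^\pm$ be its boundary values on $\R$ from above and below. Summing geometric series gives
\[
F_v:=\sum_x\sgn(x)\chi_v(x)e^{\pi ixs}=E_v^++E_v^-,\qquad D_v:=\sum_x\chi_v(x)e^{\pi ixs}=E_v^+-E_v^-.
\]
The Fourier transform of the Gaussian now yields, in the sense of tempered distributions,
\begin{equation}\label{eq:integral}
\Theta_c(q)=\Bigl(\frac\omega{\pi i}\Bigr)^{n/2}\int_V\prod_vF_v(y_v)\,P^\omega(y)\,e^{i\omega|y|^2}\,dy.
\end{equation}
In the coordinates $y_v$ we have $\partial|y|^2/\partial y_v=2y^v$.

Call $p\in V$ \emph{critical} if for every $v$ either $p^v=0$ or $p_v$ is a pole of $E_v$. For every $S$, the functions $(y_v)_{v\in S}$ and $(y^v)_{v\notin S}$ together are rational linear coordinates. So the critical points lie in a lattice. Choose a cutoff $\varrho(y)=\prod_v\varrho_0(y_v)$, with $\varrho_0$ even and equal to $1$ near $0$. Take its support so small that the translates $\varrho(y-p)$ to critical points have disjoint supports and meet only the polar hyperplanes through $p$. We also require that $y^v$ be uniformly bounded away from zero on such a support when $p^v\ne0$.

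\emph{Away from the critical points.} Let $\zeta_v\ge0$ be smooth and periodic, zero near the poles of $E_v$, and $1$ outside a very small neighbourhood of them. If $Q=\sum_v\zeta_v(y_v)(y^v)^2$ is small, the coordinates above show that $y$ is close to a critical point. So $Q$ has a positive lower bound on the support of $1-\sum_p\varrho(y-p)$. The operator
\[
(2i\omega Q)^{-1}\sum_v\zeta_v(y_v)\,y^v\,\partial/\partial y_v
\]
fixes $e^{i\omega|y|^2}$ and differentiates $F_v$ only where it is smooth. Its coefficients and their derivatives grow at most polynomially, while $|e^{i\omega|y|^2}|=e^{-|y|^2}$. Repeated integration by parts shows that this part of \eqref{eq:integral} is $O(\eta^{-N})$ for all $N$.

\emph{Near a critical point $p$.} Let $S=\{v:p^v\ne0\}$. For $v\in S$ put $\varepsilon=\sgn(p^v)$ and write $F_v=2E_v^\varepsilon-\varepsilon D_v$. In the term with $E_v^\varepsilon$, move the $y_v$-contour slightly off the pole, to the side $\varepsilon$, within the region where $\varrho_0=1$. On the new contour the complexified form $|y|^2$ has nonnegative imaginary part and nonvanishing derivative. Integration by parts in $y_v$ makes this term $O(\eta^{-N})$, and the same holds for its derivatives in the other variables. By periodicity the implied constants are at most a polynomial in $|p|$ times $e^{-|p|^2/2}$, so these errors can be summed over $p$.

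We may therefore replace $F_v$ by $-\sgn(p^v)D_v$ for all $v\in S$. This restricts the integral to $y=p+z$ with $z\perp V_S$. The result is $\sgn_S(p)\tilde q^{|p|^2/4}$ times a periodic function of $p\in V_S$ times
\[
\int_{V_S^\perp}\varrho(z)\prod_{w\notin S}F_w(p_w+z_w)\,P^\omega(p+z)\,e^{i\omega|z|^2}\,dz.
\]
Expand $P^\omega(p+z)$ in monomials. By periodicity only finitely many integrals occur. Each pairs $e^{i\omega|z|^2}$ with a test function times a homogeneous distribution, namely a product of principal values $1/z_w$. Taylor expansion of the test function gives an asymptotic series in $\mathcal F$; the remainder is estimated by integrating by parts along the Euler vector field. Summing over the $p$ with a given $S$ defines $A_S$.

If $|S|=n$, no integral remains. If $S$ omits only $w$, we obtain the stated formula, with $h_p(t)$ a multiple of $2E_w(p_w+te_w)P^\omega(p+te)$. Replacing $F_w$ by $D_w$ as well would give the point masses $\check c(p+te,\omega)$. Since the masses of $D_w$ are $-2\pi i$ times the residues of $E_w$, the residue formula follows.
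\end{proof}

\subsection{Extracting the symbol}

\begin{Lemma}\label{lem:functional}
For each $t\in\R$ there is an $\cO$-linear map $\rho_t\colon\mathcal F\to\cO$ that vanishes on $\cO$ and satisfies $\rho_t\cG[h]=\Res_th-\Res_{-t}h$ for all $h\in\mathcal M$.
\end{Lemma}

\begin{proof}
Let $\mathcal E$ consist of the series $\sum b_j\omega^{-j/2}\in\mathcal F$ with $|b_j/\Gamma(1+j/2)|^{1/j}\to0$. It is an $\cO$-subspace containing $\cO$, and $\cG[h]\in\mathcal E$ exactly when the even part of $h$ is entire. Both sides of the required identity depend only on the even part. So it suffices to prove the following: if even functions $h_1,\dots,h_m\in\mathcal M$ are linearly independent modulo entire functions, then the $\cG[h_j]$ are $\cO$-linearly independent modulo $\mathcal E$.

Take a nontrivial relation $\sum\beta_j\cG[h_j]\in\mathcal E$. Separate integral from half-integral powers and multiply by a power of $\omega^{1/2}$. We may then assume that the $\beta_j$ are power series in $\omega^{-1}$ whose constant terms $\beta_{j0}$ are not all zero. Iterating the identity $\omega^{-1}\cG[h]=-2i\,\cG[t\int_0^th]$ gives $\sum\beta_j\cG[h_j]=\cG[h]$ for the germ
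\[
h(t)=\sum_j\beta_{j0}h_j(t)+\sum_jt\int_0^tK_j(t^2-s^2)h_j(s)\,ds,
\]
with $K_j$ entire. Thus $h$ is entire. The integrals continue to the upper half-plane and grow at most logarithmically as $t$ approaches a real point vertically. So $\sum\beta_{j0}h_j$ has no poles, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symbol}]
We use induction on $n$, the case $n=0$ being clear. Apply Lemma~\ref{lem:phase} to every term. We obtain a finite sum of products $\Psi(\tilde q)\Phi(\omega)$ that is asymptotic to zero. The coefficient of each power of $\omega$ is a periodic function of $\eta$, so these coefficients vanish one after another. Hence $\sum\Psi\otimes\Phi=0$, and we may apply $\rho_t$ to the second factor.

This kills the terms with $V_S=V$, in particular those coming from series of rank $n-1$. What remains is, up to a nonzero factor in $\cO$,
\[
\sum_{j\text{ of rank }n}q^{\alpha_j}\sum_{|S|=n-1}\ \sum_{p\in V_S}\sgn_S(p)\bigl[\check c_j(p+te,\omega)-\check c_j(p-te,\omega)\bigr]\tilde q^{|p|^2/4},
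\]
plus an $\cO$-linear combination of false theta series of rank at most $n-2$. Apply the induction hypothesis to the coefficient of each power of $\omega$. A frame of $V$ is a frame of some $V_S$ followed by $\pm e$. Since $t$ is arbitrary, we get
\[
\sum_{j\text{ of rank }n}q^{\alpha_j}\,\sym\bigl(\check c_j(\cdot,\omega)\bigr)=0.
\]
The functions $q^\alpha=e^{\pi^2\alpha/(i\omega)}$ are linearly independent over $\C[\omega]$. So the part with $\alpha_j=\alpha$ vanishes, and injectivity of $c\mapsto\check c$ finishes the proof.
\end{proof}

\section{$Z_0$ and splice diagrams}

\subsection{The symbol of a splice diagram}

We return to the function $c$ of Section~\ref{sec:plumbed}. Put
\[
r_v(m)=(-1)^{\delta_v(m-1)}\prod_{j\sim v}\sin\frac{\pi m}{a_j}\quad(m\in\Z),\qquad r_v(m)=0\quad(m\notin\Z).
\]
Note that $r_v(1)>0$, and that $r_v(0)\ne0$ only if $v$ has no leaves. Poisson summation of the leading coefficient in \eqref{eq:cv} shows that, up to a nonzero constant,
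\begin{equation}\label{eq:top}
\hat c_d(y,u)=\prod_{v\in T}r_v(y_v)\,(u^v)^{\delta_v-3}.
\end{equation}
Different frames can cancel in the symbol. The next result shows that they never all do.

\begin{Proposition}\label{prop:nonzero}
For $n\ge1$, the function $\sum_f\sgn(f)\,\hat c_d(ft,fu)$ of $(t,u)$ is not identically zero. Thus $\sym(c)$ is nonzero and has degree exactly $d$.
\end{Proposition}

\begin{proof}
We choose the coordinates of $t$ one at a time, each as small as possible. To keep track of signs we prove a more general statement.

For $R\subset T$, let $W_R$ be the span of the $\xi^v$, $v\in R$. Give it the basis of orthogonal projections $\xi_v^R$ of the $\xi_v$, $v\in R$, whose Gram matrix is $C_R^{-1}$. Then $W_R$ is the orthogonal sum of the $W_K$ over the components $K$ of $R$, and each vector of a frame lies in one summand.

Consider $z\in W_R$ with $z^v\ge0$ and $z_v<1$ for all $v\in R$. On each component $K$, the $z_v$ are all positive or all zero. In the second case we call $K$ \emph{null}. We call $K$ \emph{odd} if $\sum_{v\in K}n_v$ is odd. A \emph{state} is a triple $(R,z,J)$, where $J$ consists of one vertex from each odd null component. Define
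\[
\sigma_{R,z,J}(t,u)=\sum_{f\text{ frame of }W_R}\Bigl[\sgn(f)\prod_{v\in R}r_v\bigl((z+ft)_v\bigr)\bigl((fu)^v\bigr)^{\delta_v-3}\Bigr]\prod_{v\in J}(fu)_v.
\]
The function $r_v$ has parity $(-1)^{\delta_v-n_v}$. This gives:

\smallskip\noindent
$(*)$ If $K$ is null, reversing all frame vectors in $W_K$ multiplies the bracket by $-1$ when $K$ is odd, and by $+1$ otherwise.
\smallskip

We claim that a nonempty combination, with positive coefficients, of functions $\sigma_{R,z,J}$ with the same $|R|$ is nonzero. The proposition is the case of the state $(T,0,\varnothing)$. We use induction on $|R|$, starting from $\sigma=1$ for $R=\varnothing$.

A frame of $W_R$ is a vector $f_1=\varepsilon\xi_v^R/|\xi_v^R|$ followed by a frame of $W_{R\setminus v}$. It contributes at $t_1>0$ only if $m=z_v+\varepsilon t_1|\xi_v^R|$ satisfies $r_v(m)\ne0$. We call such a pair $(v,m)$ a \emph{move} of length $t_1$. Write
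\[
z+t_1f_1=m\xi^v+z',\qquad fu=u_1f_1+u',\qquad z',u'\in W_{R\setminus v}.
\]
For $w\in R\setminus v$ we have $z'^w=z^w-mC_{vw}$ and $(fu)^w=u'^w$. Moreover,
\begin{equation}\label{eq:uv}
(fu)^v=\frac{\varepsilon u_1}{|\xi_v^R|}+\sum_{w\in R\setminus v}C_{vw}u'_w.
\end{equation}
Let $K$ be the component containing $v$. The contribution of a move is a polynomial in $u_1$. Call the move \emph{good} if, for some $b$, this polynomial has degree at most $b$ and its coefficient of $u_1^b$ is a positive multiple of the function of a state on $R\setminus v$.

\emph{Moves with $m=0$.} Here $K$ is not null, $\varepsilon=-1$ and $r_v(0)=(-1)^{\delta_v}$. We have $z'^w\ge0$ and $z'_w\le z_w<1$. Each component of $K\setminus v$ contains one neighbour of $v$. Let $J_0$ be the set of neighbours lying in components that are odd and null for $z'$. Expand the $(\delta_v-3)$-th power of \eqref{eq:uv}. By $(*)$, a monomial contributes only if it is divisible by $\prod_{w\in J_0}u'_w$. If $|J_0|>\delta_v-3$, the move contributes zero and we discard it. Otherwise the highest possible power of $u_1$ is $\delta_v-3-|J_0|$, and its coefficient is a multiple of $\sigma_{R\setminus v,z',J\cup J_0}$. All nonzero coefficients in \eqref{eq:uv} are negative, so the multiple has sign $\varepsilon\,r_v(0)(-1)^{\delta_v-3}=+1$. The move is good.

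Now fix $t_1$ to be the least length of a move not discarded, over all states in the combination. The moves $(v,1)$ are always available. Since $0\le z_v<1$, a move of length $t_1$ has $m=0$ or $m=1$, or else $m=-1$ with $K$ null.

\emph{Moves with $m=1$ and length $t_1$.} For $w\in R\setminus v$, the strict Cauchy--Schwarz inequality and the minimality of $t_1$ give
\[
z'_w=z_w+t_1\langle f_1,\xi_w^R\rangle<z_w+t_1|\xi_w^R|\le1.
\]
Also $z'^w\ge0$, strictly if $w$ is a neighbour of $v$, so no component of $K\setminus v$ is null. If $w\in J\cap K$, then $(fu)_w=u_1(f_1)_w+u'_w$ with $(f_1)_w>0$. Since $\varepsilon=1$ and $r_v(1)>0$, the move is good, with new state $(R\setminus v,z',J\setminus K)$.

\emph{Moves with $m=-1$ and $K$ null.} By $(*)$ and the definition of $J$, reversing the frame vectors in $W_K$ preserves the whole summand. So this move contributes the same as $(v,1)$.

Thus all remaining moves of length $t_1$ are good. Let $b$ be the largest of their exponents. The coefficient of $u_1^b$ at this $t_1$ is a nonempty positive combination of functions of smaller states. It is nonzero by induction.
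\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Suppose $Z_0(Y)\approx Z_0(Y')$. By Lemma~\ref{lem:reduce}, $Z_0(Y)$ is a power of $q$ times a false theta series of rank $n$, up to finitely many monomials when $n\le1$. If $n>n'$, Theorem~\ref{thm:symbol} gives $\sym(c)=0$, contrary to Proposition~\ref{prop:nonzero}. By symmetry $n=n'$, and we may assume $n\ge1$.

After multiplying the inner product of $V'$ by a positive rational number, we have
\begin{equation}\label{eq:series}
\sum_{x\in V}\mu(x)q^{|x|^2/4}=q^\alpha\sum_{x\in V'}\mu'(x)q^{|x|^2/4}
\end{equation}
for some $\alpha$. The same two results give $\alpha=0$ and $\sym(c)=\sym(c')$. Comparing degrees gives $k=k'$. If the normalized series are equal, no rescaling is needed and $\alpha=\kappa'-\kappa$. Then $\sum\ell'_{vv}\le16\kappa$, which bounds all weights of $\Delta'$.
\end{proof}

\subsection{Separating the frames}

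We continue to assume $Z_0(Y)\approx Z_0(Y')$ and $n\ge1$, with $V'$ rescaled as in \eqref{eq:series}.

\begin{Lemma}\label{lem:recover}
If $n=1$, then $\Delta\cong\Delta'$. The same holds for $n\ge2$ if there is an isometry $g\colon V\to V'$ with $g\xi_v=\theta_v\xi'_{v'}$, $\theta_v>0$, such that $c_v(x)$ is proportional to $c'_{v'}(\theta_vx)$ for every $v$.
\end{Lemma}

\begin{proof}
In both cases $\mu_v(x)$ is proportional to $\mu'_{v'}(\theta_vx)$. For $n\ge2$ this is Lemma~\ref{lem:reduce}. For $n=1$, with $\theta_v=|\xi_v|/|\xi'_{v'}|$, it follows from \eqref{eq:series}, because $\alpha=0$ and $\mu,\mu'$ are even.

A rational function is determined by its symmetric expansion, so $\phi_v(z^{\theta_v})$ is proportional to $\phi'_{v'}(z)$. Up to a constant,
\[
\phi_v(e^{\pi is})=\sin(\pi s)^{2-\delta_v}\prod_{j\sim v}\sin(\pi s/a_j).
\]
Its first positive pole is $s=1$, of order $\delta_v-2$. Hence $\theta_v=1$ and $\delta_v=\delta'_{v'}$. The first positive zero of $\prod\sin(\pi s/a_j)$ is the least $a_j$. Dividing by that factor and repeating shows that $v$ and $v'$ have the same leaf weights.

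The matrices $(\ell_{vw})$ and $(\ell'_{v'w'})$ are now proportional. The nonzero entries of their inverses identify $T$ with $T'$. Finally, \eqref{eq:ratio} determines every $d_{ve}$, by induction on the size of the branch beyond $e$.
\end{proof}

For lattices in a Euclidean space put $\ind(A,A')=[A:A\cap A']\le\infty$. We use the following elementary facts, the last for commensurable lattices:
\[
\ind(A,A'')\le\ind(A,A')\ind(A',A''),\quad \ind(A^*,A'^*)=\ind(A',A),\quad \frac{\ind(A',A)}{\ind(A,A')}=\frac{\covol A}{\covol A'}.
\]

For a frame $f$ of $V$ put $c_f=\sgn(f)\,c\circ f$ and $\Lambda_f=f^{-1}\Lambda$. For a frame $f$ of $V'$ put $c_f=-\sgn(f)\,c'\circ f$ and $\Lambda_f=f^{-1}\Lambda'$. Since $c_{-f}=c_f$, we take frames up to overall sign from now on. The identity $\sym(c)=\sym(c')$ reads
\begin{equation}\label{eq:frames}
\sum_fc_f=0,
\end{equation}
with $2^{n-1}n!$ terms from each of $V$ and $V'$. The next argument is in the spirit of B.~H.~Neumann's lemma on coverings by cosets.

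\begin{Lemma}\label{lem:cover}
Let $\Sigma$ be a set of frames such that $A=\bigcap_{f\in\Sigma}\Lambda_f$ is a lattice of full rank. If $\ind(A,\Lambda_h)>B$ for all $h\notin\Sigma$, then $\sum_{f\in\Sigma}c_f=0$.
\end{Lemma}

\begin{proof}
On any coset of $2A$ the sum is a polynomial. By \eqref{eq:frames} it is supported on at most $2^k\cdot2^nn!=B$ cosets of lattices $2\Lambda_h$ with $h\notin\Sigma$. Each has relative density less than $1/B$ in the given coset. So the polynomial vanishes on a set of positive density, and is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is \cite[Theorem~1.1]{GKS}. For the other we may assume $n\ge2$. Asymmetry gives
\begin{equation}\label{eq:far}
\ind(\Lambda_f,\Lambda_h)>B^4\qquad\text{for distinct frames $f,h$ of $V$.}
\end{equation}

\emph{Step 1: covolumes.} Fix a frame $f$ of $V$. Apply the transform $c\mapsto\hat c$ to \eqref{eq:frames} and take the part of degree $d$. By \eqref{eq:top}, the term of a frame $h$ is supported on $\Lambda_h^*$. The term of $f$ is nonzero on a subset of $\Lambda_f^*$ of density at least $2^{-k}$. Indeed, $r_v(m)\ne0$ as soon as $m$ is prime to one chosen prime factor of each $a_j$, $j\sim v$. This subset is covered by the other lattices, so some $h\ne f$ has $\ind(\Lambda_h,\Lambda_f)=\ind(\Lambda_f^*,\Lambda_h^*)\le B$. By \eqref{eq:far}, $h$ is a frame of $V'$. Hence $\covol\Lambda\le B\covol\Lambda'$.

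\emph{Step 2: a bijection of frames.} Since $c_f\ne0$, Lemma~\ref{lem:cover} and \eqref{eq:far} give a frame $f'$ of $V'$ with $\ind(\Lambda_f,\Lambda_{f'})\le B$. By Step~1, $\ind(\Lambda_{f'},\Lambda_f)\le B^2$. If $f'=h'$, then $\ind(\Lambda_f,\Lambda_h)\le B^3$, so $f=h$. Both spaces have the same number of frames, so $f\mapsto f'$ is a bijection. This is why no hypothesis on $Y'$ is needed.

\emph{Step 3: termwise equality.} Let $A=\Lambda_f\cap\Lambda_{f'}$, and let $h\ne f$ be a frame of $V$. If $\ind(A,\Lambda_h)\le B$ or $\ind(A,\Lambda_{h'})\le B$, then $\ind(\Lambda_f,\Lambda_h)\le B\cdot B\cdot B^2$, contrary to \eqref{eq:far}. So Lemma~\ref{lem:cover} gives $c_f+c_{f'}=0$. Thus $c=\pm c'\circ g_f$, where $g_f=f'\circ f^{-1}$.

\emph{Step 4: the bases.} By Step~2, $\ind(\Lambda,g_f^{-1}g_h\Lambda)\le B^3$ for all $f,h$. By asymmetry, all the $g_f$ agree up to sign with one isometry $g$, which therefore maps every frame to a frame. Looking at first vectors gives $g\xi_v=\theta_v\xi'_{v'}$. The $\theta_v$ have a common sign, because both Gram matrices have positive entries, and we may take it to be positive. Since $c$ and $c'$ are nonzero products of functions of one variable, Lemma~\ref{lem:recover} applies.
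\end{proof}

\subsection{Very negative framings}

\begin{Lemma}\label{lem:monomial}
Consider a sequence of pairs of diagrams with $n$ nodes, satisfying \eqref{eq:weak} with $\epsilon\to0$. Scale their inner products in any way with $\covol\Lambda\le\covol\Lambda'$. Let $g\colon V\to V'$ be isometries that map some frame to a frame, with $\ind(g\Lambda,\Lambda')$ bounded. Then eventually $g\xi_v=\theta_v\xi'_{v'}$, where $v\mapsto v'$ matches the orders of the two frames. The $\theta_v$ have a common sign and lie in a fixed finite subset of $\Q$.
\end{Lemma}

\begin{proof}
One Gram--Schmidt step replaces $\ell_{vw}$ by $\ell_{vw}-\ell_{vu}\ell_{uw}/\ell_{uu}$. This preserves the bound $|\ell_{vw}|\le\epsilon\ell_{vv}$, with $\epsilon/(1-\epsilon)$ in place of $\epsilon$. So the unipotent Gram--Schmidt matrices $U,U'$ of the two frames tend to the identity. In the ordered bases, $g$ has the triangular matrix $U'^{-1}DU$ with $D$ diagonal. Its entries are rational with bounded denominators, and $0<|\det D|\le1$. Hence the entries of $D$ lie in a finite set. The off-diagonal entries of $g$ then tend to zero, so they eventually vanish. The signs agree because the Gram matrices have positive entries.
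\end{proof}

\begin{Lemma}\label{lem:tree}
Let $G$ be the automorphism group of a finite tree with labelled vertices and edges. Attach to each vertex a nonzero vector $\psi_v$ of a complex vector space $A$. Then $\sum_{g\in G}\bigotimes_v\psi_{g(v)}$ is nonzero, and it determines the family of lines $(\C\psi_v)_v$ up to the action of $G$.
\end{Lemma}

\begin{proof}
We may replace the sum by the class of $\bigotimes\psi_v$ in the space of $G$-coinvariants. Root the tree at its centre. If the centre is an edge, use its midpoint, with the factor $\C$ in place of $A$. For a rooted tree, the space of coinvariants is $A\otimes\bigotimes_\beta\operatorname{Sym}^{m_\beta}(A_\beta)$. Here $\beta$ runs over the isomorphism types of branches at the root, including the attaching edge, $m_\beta$ is the multiplicity, and $A_\beta$ is the space of coinvariants of the branch. Our class is the root vector times the product of the classes of the branches. Symmetric algebras are unique factorization domains, so both claims follow by induction.
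\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Suppose there is a sequence of counterexamples with $\epsilon\to0$. By Theorem~\ref{thm:count} and Lemma~\ref{lem:recover}, they have $n=n'\ge2$. Passing to a subsequence and exchanging $Y$ and $Y'$ if necessary, we arrange the following:
\begin{itemize}
\item the underlying trees are fixed and $\covol\Lambda\le\covol\Lambda'$;
\item for one fixed frame $f$ of $V$, each $\ind(\Lambda_f,\Lambda_h)$ is bounded or tends to infinity;
\item for any two nodes of $T\sqcup T'$, the ratio of the lengths of their basis vectors is a rational constant, or takes each rational value only finitely often.
\end{itemize}
Give two nodes the same label when this ratio is a rational constant. Label an edge $vw$ by $C_{vw}/\sqrt{C_{vv}C_{ww}}$, and similarly in $T'$. Let $G$ be the group of label-preserving automorphisms of $T$, and $G'$ the set of label-preserving isomorphisms $T\to T'$. Each element of $G$ or $G'$ defines an isometry that maps every $\xi_v$ to a positive multiple of the corresponding basis vector, and these multiples are rational constants.

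Let $\Sigma$ be the set of frames $h$ with $\ind(\Lambda_f,\Lambda_h)$ bounded. Far enough along the sequence, it contains the frames $gf$ for $g\in G\sqcup G'$. By Lemma~\ref{lem:monomial}, applied to $h\circ f^{-1}$, it contains no others. The lattice $\bigcap_{h\in\Sigma}\Lambda_h$ has bounded index in $\Lambda_f$, so Lemma~\ref{lem:cover} eventually applies to $\Sigma$. As $\sgn(gf)=\sgn(f)$, it gives $\sum_{G}c\circ g=\sum_{G'}c'\circ g$. With $\psi_v(s)=c_v(s/|\xi_v|)$, and $\psi'$ defined likewise, this reads
\[
\sum_{g\in G}\bigotimes_{v\in T}\psi_{g(v)}=\sum_{g\in G'}\bigotimes_{v\in T}\psi'_{g(v)}.
\]
By Lemma~\ref{lem:tree}, $G'$ is nonempty and contains some $g$ with $\psi'_{g(v)}$ proportional to $\psi_v$ for all $v$. Lemma~\ref{lem:recover} gives $\Delta\cong\Delta'$, a contradiction.

Finally, suppose that all nodes have framing at most $-k/\epsilon$. Then $|m_u|\ge\delta_u$ for all $u\in\Gamma$. For $u\ne v$, the number $|m_u|\ell_{uv}$ is the sum of $\ell_{u'v}$ over the neighbours $u'$ of $u$. So the positive function $u\mapsto\ell_{uv}$ attains its maximum at $v$. For a node $w\ne v$ it follows that $\ell_{wv}\le\delta_w\ell_{vv}/|m_w|\le\epsilon\ell_{vv}$.
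\end{proof}

\subsection{Homology spheres and generic framings}

We use the classification of Eisenbud and Neumann \cite{EN}. Negative definite plumbed integral homology spheres are determined by their splice diagrams. The diagrams that occur are those with leaf weights $\ge2$, pairwise coprime weights at each node, and positive edge determinants. The last condition means $\ell_{vw}^2<\ell_{vv}\ell_{ww}$ for adjacent nodes.

\begin{proof}[Proof of Corollary~\ref{cor:triple}]
The three data determine $Z_0$ by \cite{GKS}. Conversely, if $Z_0(Y)=Z_0(Y')$, then $\Delta\cong\Delta'$, so the normalized series agree too. They have at least two terms: for $n\ge1$ they are infinite, by Theorem~\ref{thm:symbol} and Proposition~\ref{prop:nonzero}. Comparing the first two exponents gives $|H|=|H'|$ and $\lambda(Y)=\lambda(Y')$. The last claim follows from \cite{EN}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
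(1) Fix $\gamma>0$ and consider the framings with all $|m_v|\ge\gamma X$. For large $X$ they are minimal and negative definite. We have $|H|C=\operatorname{diag}(|m_v|)_{v\in T}+E$, where $E$ is bounded and depends only on the framings away from the nodes. Let $g\ne\pm1$ violate asymmetry. Its matrix in the basis $(\xi^v)$ has bounded denominators and satisfies $g^{\mathsf T}Cg=C$, so its entries are bounded in terms of $\gamma$. Thus only finitely many matrices $g$ occur.

For fixed $g$ and $E$, the equation $g^{\mathsf T}Cg=C$ is an affine condition on the framings of the nodes. If it held identically, $g$ would preserve every diagonal form, and so be diagonal with entries $\pm1$. Since $E_{vw}\ne0$ on the edges of $T$, this would force $g=\pm1$. So the condition holds for a proportion $O(1/X)$ of the framings. The framings we left out have proportion $O(\gamma)$, and $\gamma$ is arbitrary.

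(2) Choose the remaining weights $d_{ve}$ in order of increasing size of the branch beyond $e$. Take each to be a prime exceeding $N$ times the product of all earlier weights, including the leaf weights. By \eqref{eq:ratio}, $\ell_{vw}/\ell_{vv}<1/N$ for adjacent nodes. These ratios multiply along paths, so \eqref{eq:weak} holds with $\epsilon=1/N$. The diagram comes from an integral homology sphere by \cite{EN}. Moreover, any two of the $\ell_{vv}$ differ by a factor greater than $N$.

Let $N\to\infty$, and let $g$ be isometries with $\ind(\Lambda,g\Lambda)\le B^4$. The coordinates $(g\xi_v)^w$ have bounded denominators and are $O(|\xi_v|/|\xi_w|)$. So they eventually vanish when $|\xi_w|>|\xi_v|$. Thus $g$ preserves the flag obtained by ordering the $\xi_v$ by increasing length. Lemma~\ref{lem:monomial} gives $g=\pm1$ for large $N$.
\end{proof}

\section{Universal abelian covers and the remaining cases}\label{sec:covers}

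Pedersen \cite[Theorem~2]{Ped} proved that the splice diagram determines the universal abelian cover. The reverse implication is also stated in \cite[Section~3.2]{GKS}, and is used for \cite[Corollary~1.2]{GKS}. It fails, by an example of Milnor.

\begin{Example}
Let $Y_1$ and $Y_2$ be plumbed along four-vertex stars with central framing $-1$ and leaf framings $(-2,-9,-18)$ and $(-3,-5,-15)$. By \cite{Neu}, their universal abelian covers are the Brieskorn manifolds $\Sigma(2,9,18)$ and $\Sigma(3,5,15)$. Both are the circle bundle of Euler number $-1$ over a surface of genus $4$ \cite{Mil}. Yet $Z_0(Y_1)\not\approx Z_0(Y_2)$ by Theorem~\ref{thm:main}. Directly, Lemma~\ref{lem:reduce} shows that the normalized series begin at $q^{137/2}$ and $q^{113/2}$. So the hypothesis of \cite[Corollary~1.2]{GKS} must be read as equality of splice diagrams.
\end{Example}

Theorems~\ref{thm:main} and~\ref{thm:large} leave out infinitely many diagrams. The constant $B^4$ is large, and some diagrams with large weights are not asymmetric either. For example, if $n=2$ and the edge $e$ between the nodes has $d_{ve}=1$, then the reflection in $\R\xi_v$ preserves $\Lambda$, and \eqref{eq:weak} fails. For pairs of such diagrams we have only Theorem~\ref{thm:count} and the identity \eqref{eq:frames}.

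\begin{Question}\label{q}
Does $Z_0(Y)\approx Z_0(Y')$ imply $\Delta\cong\Delta'$ for all negative definite plumbed rational homology spheres?
\end{Question}

\end{document}
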